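\documentclass[10pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\red}{/\!/}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
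\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}

\title{Global Hamiltonian Tubes, Connectedness And Convexity\\ For Arbitrary Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper momentum map of a compact connected Lie group has connected fibers and a convex momentum set. The momentum map of a mechanical system is rarely proper, and its symmetry group need not be compact or reductive. We prove that, for the cotangent lift of any proper action of any Lie group on a connected manifold, every level set of the momentum map is connected. We also prove that the projection of any coadjoint orbit of any connected Lie group to the dual Lie algebra of a compact connected subgroup has connected fibers, and that its image meets a Weyl chamber in a convex polyhedral set. This removes all hypotheses on the ambient group and on the orbit from the convexity theorems of Kostant, Kirwan and Hilgert-Neeb-Plank for such projections. The proofs rest on a global version of the Hamiltonian tube, which describes a whole orbit instead of a neighborhood.

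\vspace{4mm}
\noindent MSC 2010: 53D20; 70H33; 17B08; 14L24
\end{abstract}

\tableofcontents

\section{Introduction}

The global study of momentum maps began with the convexity theorems of Kostant \cite{Kos}, Atiyah \cite{At}, Guillemin and Sternberg \cite{GS} and Kirwan \cite{Kir}. For a compact connected group acting on a compact connected symplectic manifold, the fibers of the momentum map are connected and its image meets a Weyl chamber in a convex polytope. Compactness of the manifold can be weakened to properness of the momentum map \cite{HNP,LMTW,Sj}. One starts from the local information contained in the Hamiltonian tube, or Marle-Guillemin-Sternberg form, and uses properness to make it global. Without properness both conclusions can fail \cite[\S3]{Kn}.

This paper is concerned with the setting of geometric mechanics. An arbitrary Lie group $G$ acts properly on a connected manifold $Q$, and $\J:T^*Q\to\g^*$ is the momentum map of the cotangent-lifted action. Rodr\'{\i}guez-Olmos and Teixid\'o-Rom\'an \cite{RT} built a Hamiltonian tube adapted to this situation, with a view to singular reduction at non-zero momentum. Their fibered Bates-Lerman lemma describes the part of $\J^{-1}(\mu)$ that lies over a small open subset of $Q$. A local model cannot say whether these parts fit together into one piece, that is, whether a value of the momentum determines one reduced phase space or several. We show that \emph{$\J^{-1}(\mu)$ is connected for every $G$, every $Q$ and every $\mu$} (Theorem \ref{thm:cotangent}). In particular every reduced space is connected and has a single open dense stratum.

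Already for $Q=G/H$ this is a statement about the projection of an arbitrary coadjoint orbit of $G$ to $\h^*$, with $H$ compact. That projection need not be proper, and the orbit need not even be locally closed. We prove that, \emph{for $G$ and $H$ connected, the projection has connected fibers, and its image in a Weyl chamber is defined by finitely many linear inequalities with integral normals} (Theorem \ref{thm:orbits}). Some of the inequalities may be strict. The same holds for every connected homogeneous Hamiltonian manifold.

For compact $G$, connectedness and convexity on cotangent bundles go back to Sjamaar \cite{Sj} and Knop \cite{Kn}. For non-compact $G$, Duflo, Heckman and Vergne \cite{DHV} studied the projection of regular elliptic orbits of reductive groups, and Hilgert, Neeb and Plank \cite{HNP} treated orbits for which a suitable momentum map is proper. Weinstein \cite{We} proved connectedness and convexity for semisimple groups, assuming that the momentum map is proper and takes values in the strongly stable set. Heinzner and Huckleberry \cite{HH} dispensed with properness for algebraic actions on K\"ahler varieties (see also \cite[Theorem 4.2]{Kn}), although in that generality the image need not be polyhedral. We know of no earlier result that covers all orbits of all Lie groups.

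The proof has three ingredients. The first is a normal form for a whole coadjoint orbit, or rather for a covering of it, under a maximal compact subgroup. It combines Mostow's fibration with the symplectic version of Mackey's normal subgroup analysis, whose individual steps are known \cite{KKS,DET,IZ}. Global forms for Hermitian symmetric spaces and holomorphic orbits were found by McDuff \cite{McD} and Deltour \cite{De}. The second ingredient is the K\"ahler structure on real semisimple Lie algebra orbits that comes from Nahm's equations. It is due to Vergne \cite{Ve}, Biquard \cite{Bi2} and Bielawski \cite{Bie}, and relies on \cite{Kr1,Kr2,Bi1,Kov}. The third is a computation of the asymptotic slopes of this metric. They turn out to be algebraic even when the metric is incomplete, so that geometric invariant theory applies.

The plan is the following. Section \ref{sec:prelim} fixes notation and states the general results that we use. The global tube is built in Section \ref{sec:tube} (Theorem \ref{thm:tube}). Section \ref{sec:tame} introduces tame K\"ahler manifolds and proves connectedness and polyhedrality for them (Theorem \ref{thm:tame}). Section \ref{sec:semisimple} shows that the orbits left over by the global tube are tame (Proposition \ref{prop:Ntame}). The main theorems are proved in Section \ref{sec:main}. Section \ref{sec:examples} contains examples and shows that the remaining hypotheses are needed.

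\section{Preliminaries}
\label{sec:prelim}

The material in this section is standard. General references are \cite{OR} and \cite{MFK}.

\subsection{Proper actions and the Mostow fibration}

We write $G^0$ for the identity component of $G$, $g\cdot\nu$ for the coadjoint action, and $\p^\circ$ for the annihilator of a subspace $\p\subset\g$.

Let $G$ act properly on a connected manifold $Q$. By Palais' theorem \cite{Pa}, each point has an invariant neighborhood $G\times_H S$, where $H$ is its compact isotropy group and $S$ is an $H$-module. We call such a neighborhood a \emph{tube}. The principal points are dense, their isotropy groups are all conjugate, and every isotropy group contains a principal one.

Maximal compact subgroups of a connected Lie group are connected and conjugate, and each compact subgroup lies in one of them.

\begin{thm}[Mostow \cite{Mo}]\label{thm:mostow}
Let $P$ be a closed connected subgroup of a connected Lie group $G$, and let $L\subset K$ be maximal compact subgroups of $P$ and $G$. There are an $L$-module $V$ and a $K$-equivariant diffeomorphism $K\times_L V\to G/P$ sending $[e,0]$ to $eP$.
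\end{thm}

\subsection{Hamiltonian manifolds and symplectic induction}

Momentum maps are equivariant and satisfy $i_{\xi_M}\omega=d\J^\xi$, where $\J^\xi=\langle\J,\xi\rangle$. Isomorphisms of Hamiltonian manifolds are required to preserve them.

For $G$ connected and $\mu\in\g^*$ put $M_\mu=G/G_\mu^0$. This is a covering of the coadjoint orbit, with the pulled-back symplectic form and momentum map $gG_\mu^0\mapsto g\cdot\mu$. Every homogeneous Hamiltonian $G$-manifold is an equivariant quotient of some $M_\mu$, and equals it if its isotropy groups are connected.

We identify $T^*G$ with $G\times\g^*$ by left translations. If $P\subset G$ is closed and $Z$ is a Hamiltonian $P$-manifold, the \emph{induced} Hamiltonian $G$-manifold \cite{KKS} is
\begin{equation}\label{eq:ind}
\Ind_P^G Z=(T^*G\times Z)\red P=\{(g,\nu,z)\mid \nu|_\p=\J_Z(z)\}/P,\qquad \J[g,\nu,z]=g\cdot\nu .
\end{equation}
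Cotangent reduction at zero gives $T^*(G\times_H S)=\Ind_H^G(T^*S)$. For $L\subset P\subset G$ and any Hamiltonian $G$-manifold $E$ there are isomorphisms
\begin{equation}\label{eq:stages}
\Ind_P^G\Ind_L^P Z\cong\Ind_L^G Z,\qquad E\times\Ind_P^G Z\cong\Ind_P^G(E\times Z).
\end{equation}
The first is reduction by stages. The second sends $(x,[g,\nu,z])$ to $[g,\nu+\J_E(g^{-1}x),(g^{-1}x,z)]$.

\begin{lem}\label{lem:restrict}
In the setting of Theorem \ref{thm:mostow}, $\Ind_P^G Z\cong\Ind_L^K(T^*V\times Z)$ as Hamiltonian $K$-manifolds.
\end{lem}

\begin{proof}
The principal $P$-bundle $G\to G/P\cong K\times_L V$ is $K$-equivariant. Parallel transport along the rays of $V$, for a $K$-invariant connection, gives a $(K\times P)$-equivariant diffeomorphism $G\cong K\times_L(V\times P)$. Hence $T^*G\cong(T^*K\times T^*V\times T^*P)\red L$. Multiply by $Z$, reduce by $P$, and use $(T^*P\times Z)\red P=Z$.
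\end{proof}

\subsection{K\"ahler actions and slopes}

Let $L$ be compact and connected. Suppose that $L_\C$ acts holomorphically on a complex manifold $X$ that has an $L$-invariant K\"ahler form and a momentum map $\J$. For $\eta\in\fl$, the curve $\exp(it\eta)x$ follows the upward gradient of $\J^\eta$, and
\[\frac{d}{dt}\J^\eta(\exp(it\eta)x)=|\eta_X|^2 .\]
The \emph{slope} of $x$ along $\eta$ is
\[w(x,\eta)=\lim_{t\to+\infty}\J^\eta(\exp(it\eta)x)\in\R\cup\{+\infty\}.\]
It is additive on products, and $w(lx,\Ad_l\eta)=w(x,\eta)$ for $l\in L$. The Kempf-Ness function $\Psi_x:L_\C\to\R$ is left $L$-invariant and satisfies $\frac{d}{dt}\Psi_x(\exp(it\eta)g)=\J^\eta(\exp(it\eta)gx)$. Its critical points are the $g$ with $\J(gx)=0$.

\begin{lem}\label{lem:KN}
\begin{enumerate}
\item If $w(x,\eta)>0$ for all $\eta\neq0$, then $L_\C\cdot x$ meets $\J^{-1}(0)$.
\item If $h$ lies in the complexification of the centralizer of $\eta$ in $L$, then $w(hx,\eta)=w(x,\eta)$.
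\end{enumerate}
\end{lem}

\begin{proof}
1. By monotonicity and compactness of the unit sphere, there are $t_0$ and $\varepsilon>0$ such that $\J^\eta(\exp(it\eta)x)\ge\varepsilon$ for all unit $\eta$ and all $t\ge t_0$. Thus $\Psi_x(\exp i\xi)\to\infty$ as $|\xi|\to\infty$, and $\Psi_x$ has a minimum.

2. It suffices to take $h=\exp(i\zeta)$ with $[\zeta,\eta]=0$. The function $(r,t)\mapsto\Psi_x(\exp i(r\zeta+t\eta))$ is convex on $\R^2$, so its asymptotic slope in the $t$ direction does not depend on $r$.
\end{proof}

\begin{thm}[Heinzner-Loose \cite{HL}; see {\cite[Theorem 1.1]{HS}}]\label{thm:HL}
Let $X'$ be the set of points of $X$ whose $L_\C$-orbit closure meets $\J^{-1}(0)$. The projection $\J^{-1}(0)\to\J^{-1}(0)/L$ extends to a continuous $L_\C$-invariant map $X'\to\J^{-1}(0)/L$.
\end{thm}

\section{The global tube of a coadjoint orbit}
\label{sec:tube}

The aim of this section is to describe $M_\mu$ under a maximal compact subgroup. We first recall when $M_\mu$ is induced from a subgroup. The criterion is a form of Pukanszky's condition \cite{DET}.

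\begin{lem}\label{lem:puk}
Let $P\subset G$ be closed and connected, $\mu'=\mu|_\p$ and $S=P_{\mu'}^0$. If $\mu+\p^\circ\subset S\cdot\mu$, then $M_\mu\cong\Ind_P^G M_{\mu'}$.
\end{lem}

\begin{proof}
The group $S$ preserves the affine space $\mu+\p^\circ$, so it acts transitively on it. By \eqref{eq:ind},
\[\Ind_P^G(P/S)=G\times_S(\mu+\p^\circ)=G/S_\mu,\]
with momentum map $gS_\mu\mapsto g\cdot\mu$. The group $S_\mu$ is connected because $S$ is connected and $\mu+\p^\circ$ is simply connected.
\end{proof}

We identify a real semisimple Lie algebra $\fr$ with its dual by minus the Killing form. Each element is uniquely a sum of commuting hyperbolic, elliptic and nilpotent parts. An orbit of the adjoint group $R$ is called \emph{terminal} if its elements have zero hyperbolic part. We allow $\fr=0$.

\begin{thm}[Global tube]\label{thm:tube}
Let $G$ be a connected Lie group, $K$ a maximal compact subgroup and $\mu\in\g^*$. There is an isomorphism of Hamiltonian $K$-manifolds
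\[M_\mu\cong\Ind_L^K(W\times\widetilde N),\]
where
\begin{itemize}
\item $L\subset K$ is a closed connected subgroup and $W$ is a symplectic $L$-module;
\item $\widetilde N$ is a connected $L$-equivariant symplectic covering of a terminal orbit $N\subset\fr^*$, on which $L$ acts through a homomorphism $\phi:L\to R$;
\item the momentum map of $\widetilde N$ is the pull-back of $\nu\mapsto\phi^*\nu+c$, for an invariant element $c\in\fl^*$.
\end{itemize}
\end{thm}

\begin{proof}
We use induction on $\dim G$. We are free to replace $\mu$ by another point of its orbit.

Suppose that Lemma \ref{lem:puk} applies to some $P\neq G$. After conjugating $\mu$ and $P$, a maximal compact subgroup $K'$ of $P$ lies in $K$. By induction, $M_{\mu'}\cong\Ind_L^{K'}(W\times\widetilde N)$. Lemma \ref{lem:restrict} and \eqref{eq:stages} give
\[M_\mu\cong\Ind_{K'}^K\big(T^*V\times\Ind_L^{K'}(W\times\widetilde N)\big)\cong\Ind_L^K\big((T^*V\oplus W)\times\widetilde N\big),\]
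and the theorem holds for $M_\mu$.

Let $\z$ be the largest ideal of $\g$ contained in $\g_\mu$. It acts trivially on $M_\mu$, and $\mu|_\z$ is $G$-invariant. If $\g/\z$ is not semisimple, choose an ideal $\fa\supset\z$ such that $\fa/\z$ is a minimal non-zero abelian ideal. Since $[\fa,\fa]\subset\z$, the formula $\Omega(x,y)=\langle\mu,[x,y]\rangle$ defines a $G$-invariant form on $\fa/\z$. Its kernel is an ideal, so $\Omega$ is either zero or non-degenerate. There are therefore three cases.

\paragraph{1- $\Omega$ is zero.}
Let $P$ be the identity component of the stabilizer of $\mu|_\fa$. Then $\p=\{y\mid\langle\mu,[y,\fa]\rangle=0\}$ contains $\fa$, and $P\neq G$ by the maximality of $\z$. For $x\in\fa$ we have $\langle\mu,[x,[x,\g]]\rangle=0$, so $\exp(x)\cdot\mu=\mu+x\cdot\mu$. The subspace $\fa\cdot\mu$ has annihilator $\p$, hence it equals $\p^\circ$. Thus the elements $\exp x$ lie in $P_{\mu'}^0$ and move $\mu$ to every point of $\mu+\p^\circ$. Lemma \ref{lem:puk} applies.

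\paragraph{2- $\Omega$ is non-degenerate.}
The momentum map of $\fa$ sends $M_\mu$ to the affine space $\mathcal E=\{\nu\in\fa^*\mid\nu|_\z=\mu|_\z\}$. The vector group $W_0=\fa/\z$ acts on $M_\mu$, and it acts simply transitively on $\mathcal E$ by translations. The compact group $K$ fixes a point of $\mathcal E$, which we may take to be $\mu|_\fa$. The stabilizer $P$ of this point is a proper subgroup containing $K$. It is connected because $G/P\cong\mathcal E$.

Let $M'=P/G_\mu^0$ be the fiber of $M_\mu\to\mathcal E$ over $\mu|_\fa$. The action map $W_0\times M'\to M_\mu$ is a $K$-equivariant diffeomorphism. For $x,y\in\fa$ and $v$ tangent to a fiber,
\[\omega(x_M,y_M)=\Omega(x,y),\qquad\omega(x_M,v)=d\J^x(v)=0 .\]
As $\omega$ is $W_0$-invariant, it pulls back to the product form. The momentum maps of $K$ on the two sides agree on $\{0\}\times M'$, hence everywhere. Finally $M'$ is a homogeneous Hamiltonian $P$-manifold with connected isotropy. Apply the induction hypothesis to $M'$, and absorb $W_0$ using \eqref{eq:stages}.

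\paragraph{3- $\fr=\g/\z$ is semisimple.}
By Levi's theorem $\z$ has a complementary subalgebra. Let $c\in\g^*$ vanish on it and agree with $\mu$ on $\z$. Then $c$ vanishes on $[\g,\g]$, and $\mu=c+\mu_0$ with $\mu_0\in\fr^*\cong\fr$. If the hyperbolic part $\mu_h$ of $\mu_0$ is zero, then $M_\mu$ covers a terminal orbit and we take $L=K$, $W=0$.

Otherwise, the non-negative eigenspaces of $\ad\,\mu_h$ define a proper parabolic subgroup of $R$. Let $P$ be the identity component of its preimage in $G$. Then $\p^\circ$ is identified with the sum $\fr_+$ of the positive eigenspaces. The operator $\ad\,\mu_0$ is invertible on each of them, so solving one eigenspace at a time gives $\exp(\fr_+)\cdot\mu_0=\mu_0+\fr_+$. The connected subgroup of $P$ that lies over $\exp(\fr_+)$ therefore fixes $\mu'$ and is transitive on $\mu+\p^\circ$. Lemma \ref{lem:puk} applies.
\end{proof}

\begin{rem}
When $\widetilde N$ is a point, the model is the twisted product $K\times_L(\fl^\circ\times W)$ with momentum map $[k,\nu,v]\mapsto k\cdot(c+\nu+\J_W(v))$. This has the shape of a Marle-Guillemin-Sternberg form, but it is valid on the whole manifold. That is always the case for solvable groups.
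\end{rem}

\section{Tame K\"ahler manifolds}
\label{sec:tame}

Here we single out a class of K\"ahler manifolds whose momentum maps are governed by algebraic geometry, although they are not proper. Throughout, $L$ is compact and connected.

\subsection{Definition and first examples}

An \emph{ambient space} is a product $A=F\times V$, where $F$ is a coadjoint orbit and $V$ is a unitary module of a compact connected group $\hat L$, and $L$ acts through a homomorphism $L\to\hat L$. It carries the standard K\"ahler form and momentum map. The slope $w_A((f,v),\eta)$ is $+\infty$ if $\exp(it\eta)v$ is unbounded as $t\to+\infty$, and it is $w_F(f,\eta)$ otherwise.

\begin{defn}
A Hamiltonian $L$-manifold $X$ is \emph{tame} if it can be identified equivariantly with a smooth, connected, locally closed, $L_\C$-invariant algebraic subvariety of an ambient space $A$ in such a way that
\begin{enumerate}
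\item the symplectic form of $X$ is a K\"ahler form;
\item $w_X(x,\eta)=w_A(x,\eta)$ for all $x\in X$ and $\eta\in\fl$.
\end{enumerate}
\end{defn}

The form of $X$ need not be the restriction of that of $A$. Tameness is preserved by products and by restriction along homomorphisms. It is also preserved by adding an invariant constant to the momentum map, since this amounts to multiplying by a one-point orbit. Coadjoint orbits of $L$, symplectic $L$-modules and connected smooth invariant subvarieties closed in a projective space are tame.

\begin{lem}\label{lem:TK}
If $K$ is compact and connected, $T^*K$ is a tame $(K\times K)$-manifold.
\end{lem}

\begin{proof}
The polar decomposition identifies $T^*K$ with $K_\C$. The canonical form becomes K\"ahler, with an invariant potential $\varphi(k\exp i\xi)$ proportional to $|\xi|^2$, and $\J^\eta$ is the derivative of $\varphi$ along $\exp(it\eta)$ (see \cite[\S1.2]{Bie}). Embed $K_\C$ as a closed subvariety of a unitary $(K\times K)$-module by $g\mapsto(\rho(g),\rho(g)^{-1})$, with $\rho$ faithful.

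Along $g(t)=\exp(it\eta_1)\,g\exp(-it\eta_2)$ the potential is a multiple of $d(t)^2$, where $d(t)$ is the distance between two geodesics of $K_\C/K$. The function $d$ is convex, and it is bounded for $t\ge0$ exactly when $g(t)$ is. If it is bounded, the slope is $0$. Otherwise $d$ grows at least linearly, and the slope is $+\infty$.
\end{proof}

\subsection{Semistable points}

Fix a tame manifold $X\subset A$ and write $w=w_A$. Choose maximal tori $T\subset L$ and $\hat T\subset\hat L$ with $T$ mapping into $\hat T$, and write $F=\hat L\cdot a$ with $a$ dominant. Choose a complete fan $\Sigma$ of pointed rational cones in $\ft$, such that every root of $L$ or $\hat L$ and every weight of $V$ has constant sign, possibly zero, on the relative interior of each cone. By the \emph{generators} of a cone we mean the primitive vectors on its edges.

For $x\in A$ and $\eta$ in the relative interior of $\sigma\in\Sigma$, put $x_\sigma=\lim_{t\to+\infty}\exp(it\eta)x$. The Bruhat decomposition of $F$ and the weight decomposition of $V$ give two facts.
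\begin{itemize}
\item[(F1)] The existence and the value of $x_\sigma$ do not depend on $\eta$. It exists if and only if $w(x,\rho)<\infty$ for all generators $\rho$ of $\sigma$.
\item[(F2)] If $x_\sigma$ exists, there is an element $s$ of the Weyl group of $\hat L$ with $w(x,\eta)=\langle sa,\eta\rangle$ for all $\eta\in\sigma$. The same $s$ works when $a$ is moved within its open face of the Weyl chamber.
\end{itemize}

The point $a$ may be irrational. However, the conditions that a point lie in the same open face as $a$, and that the finitely many numbers $\langle sa,\rho\rangle$ keep their signs, define a non-empty rational polyhedral cone. Choose an integral point $a'$ in it, and let $w'$ be the resulting slope function on the variety $A$. Every element of $\fl$ is conjugate into a cone of $\Sigma$, so (F1) and (F2) imply, for each $x\in A$,
\begin{equation}\label{eq:signs}
w(x,\cdot)\ge0\iff w'(x,\cdot)\ge0,\quad\text{and in that case the two functions have the same zeros.}
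\end{equation}

The weight $a'$ defines an ample linearization on $A$, whose Hilbert-Mumford weight is $w'$. We use the following classical results \cite{MFK,Ke,GHH}. They are usually stated for rational $\eta$, and they extend to real $\eta$ by (F1) and (F2).
\begin{itemize}
\item[(G1)] The set $A^{ss}=\{x\mid w'(x,\cdot)\ge0\}$ is Zariski open and has a good quotient $\pi$. Thus $\pi$ maps closed invariant sets to closed sets, and each fiber contains exactly one closed orbit. That orbit is affine and lies in the closure of every orbit in the fiber.
\item[(G2)] If $x\in A^{ss}$ and $w'(x,\eta)=0$, then $\lim\exp(it\eta)x$ exists and lies in $A^{ss}$. For some such $\eta$, the limit lies in the closed orbit of $\pi^{-1}(\pi(x))$.
\end{itemize}

From now on $\J$ denotes the momentum map of $X$, not that of $A$.

\begin{lem}\label{lem:poly}
For $x\in X$, the orbit $L_\C\cdot x$ meets $\J^{-1}(0)$ if and only if it is a closed orbit of $A^{ss}$.
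\end{lem}

\begin{proof}
If $\J(x)=0$, then $w(x,\eta)\ge0$, with equality only if $\eta$ fixes $x$. By \eqref{eq:signs} and (G2), $x$ lies in a closed orbit of $A^{ss}$.

Conversely, suppose that the orbit is closed in $A^{ss}$. It is affine, so its isotropy groups are reductive. After moving $x$ along it, the isotropy group is $H_\C$ for a closed subgroup $H\subset L$. Let $C$ be the identity component of the centralizer of $H$ in $L$.

Let $\eta\in\fc$ satisfy $w(x,\eta)=0$. By \eqref{eq:signs} and (G2), the limit of $\exp(it\eta)x$ belongs to the orbit of $x$. It is fixed by $H_\C$ and by $\eta$, so comparing dimensions gives $\eta\in\h$. Hence $w(x,\eta)>0$ for all $\eta\in\fc\setminus\h$.

If $\eta\in\fc\cap\h$, then $\pm\J^\eta(x)=w(x,\pm\eta)\ge0$, so $\J^\eta(x)=0$. As $\eta$ is central in $\fc$, it fixes the connected set $C_\C\cdot x$ pointwise, and $\J^\eta$ vanishes on all of it.

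Choose a closed connected subgroup of $C$ whose Lie algebra is complementary to $\fc\cap\h$, and apply Lemma \ref{lem:KN}.1 to it. We obtain $y\in C_\C\cdot x$ with $\J(y)|_\fc=0$. Since $H$ fixes $y$, it fixes $\J(y)$. An $H$-fixed element of $\fl^*$ that vanishes on $\fc=\fl^H$ is zero.
\end{proof}

\begin{prop}\label{prop:ss}
For $x\in X$ the following are equivalent.
\begin{enumerate}
\item For all $\eta\in\fl$ we have $w(x,\eta)\ge0$, and $\lim\exp(it\eta)x\in X$ whenever $w(x,\eta)=0$.
\item $x\in A^{ss}$, and the closed orbit of $\pi^{-1}(\pi(x))$ lies in $X$.
\item The closure of $L_\C\cdot x$ in $X$ meets $\J^{-1}(0)$.
\end{enumerate}
The set $X^{ss}$ of points with these properties is Zariski open in $X$.
\end{prop}

\begin{proof}
The boundary $\partial X=\overline X\setminus X$ is Zariski closed and invariant. The implication $1\Rightarrow2$ follows from \eqref{eq:signs} and (G2). Assume 2, and let $w(x,\eta)=0$. The limit point lies in $\overline X\cap\pi^{-1}(\pi(x))$, so its orbit closure meets $X$, and it cannot lie in $\partial X$. This proves 1. The equivalence of 2 and 3 follows from Lemma \ref{lem:poly} and (G1). Finally, by 2,
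\[X^{ss}=(X\cap A^{ss})\setminus\pi^{-1}\big(\pi(\partial X\cap A^{ss})\big),\]
which is Zariski open by (G1).
\end{proof}

\subsection{Fibers and image}

We call a subset of the Weyl chamber $\ft_+^*$ \emph{polyhedral} if it is the solution set of finitely many inequalities $\langle\lambda,\eta_j\rangle\le c_j$ or $\langle\lambda,\eta_j\rangle<c_j$, with $c_j\in\R$ and $\eta_j$ in the integral lattice of $\ft$. Such a set is convex.

\begin{thm}\label{thm:tame}
Let $X$ be tame, and let $\widetilde X\to X$ be a connected $L$-equivariant covering, with the pulled-back momentum map $\widetilde\J$. Then all fibers of $\widetilde\J$ are connected, and $\widetilde\J(\widetilde X)\cap\ft_+^*$ is polyhedral.
\end{thm}

\begin{proof}
For $\lambda\in\ft^*_+$ let $\Orb_{-\lambda}$ be the orbit of $-\lambda$. The zero level of $\Orb_{-\lambda}\times\widetilde X$ is $L\times_{L_\lambda}\widetilde\J^{-1}(\lambda)$, and $L_\lambda$ is connected. Since $\Orb_{-\lambda}\times X$ is tame, it is enough to prove connectedness for the zero level.

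Suppose that this level is non-empty. The K\"ahler structure and the $L_\C$-action lift to $\widetilde X$. The preimage of $X^{ss}$ is the complement of a proper analytic subset of $\widetilde X$, so it is connected. If $x\in X^{ss}$, then by (G2) and Lemma \ref{lem:poly} some path $\exp(it\eta)x$ converges in $X$ to a point whose orbit meets $\J^{-1}(0)$. All lifts of this path converge in $\widetilde X$. Hence the preimage of $X^{ss}$ is the set $\widetilde X'$ of Theorem \ref{thm:HL}. Its continuous image $\widetilde\J^{-1}(0)/L$ is connected, and so is $\widetilde\J^{-1}(0)$.

We turn to the image. Give $B=L/T$ the complex structure for which all the maps $q_\lambda:B\to\Orb_{-\lambda}$, $\lambda\in\ft_+^*$, are holomorphic. Put
\[U_\lambda=\{(b,x)\in B\times X\mid(q_\lambda(b),x)\in(\Orb_{-\lambda}\times X)^{ss}\}.\]
By Proposition \ref{prop:ss}, $U_\lambda$ is Zariski open, and it is non-empty exactly when $\lambda\in\J(X)$.

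Fix $(b,x)$, and take $l\in L$ and $\sigma\in\Sigma$ such that $(lx)_\sigma$ exists. There are elements $s$ and $r$ of the Weyl groups of $\hat L$ and $L$, independent of $\lambda$, such that the slope of $l\cdot(q_\lambda(b),x)$ along $\eta\in\sigma$ is $\langle sa,\eta\rangle-\langle r\lambda,\eta\rangle$. By condition 1 of Proposition \ref{prop:ss}, $(b,x)\in U_\lambda$ if and only if, for all such $l$ and $\sigma$,
\begin{equation}\label{eq:ineq}
\begin{aligned}
\langle sa,\rho\rangle-\langle r\lambda,\rho\rangle&\ge0&&\text{for every generator $\rho$ of $\sigma$,}\\
\textstyle\sum_\rho\big(\langle sa,\rho\rangle-\langle r\lambda,\rho\rangle\big)&>0&&\text{if }(lx)_\sigma\notin X .
\end{aligned}
\end{equation}
Only finitely many affine functions of $\lambda$ can occur here, whatever the point $(b,x)$. The set $U_\lambda$ depends only on their signs, so there are finitely many distinct sets $U_\lambda$. As $B\times X$ is irreducible, some point $(b,x)$ belongs to all the non-empty ones. For this point, \eqref{eq:ineq} is a finite system of inequalities whose solution set in $\ft_+^*$ is $\J(X)\cap\ft_+^*$.
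\end{proof}

\section{Terminal orbits}
\label{sec:semisimple}

This section proves that terminal orbits are tame. Let $\fr=\fk\oplus\m$ be a Cartan decomposition with involution $\theta$, let $K\subset R$ be the corresponding maximal compact subgroup, and let $U$ be the compact adjoint group with Lie algebra $\fu=\fk\oplus i\m$. Minus the Killing form, denoted by $\langle\cdot,\cdot\rangle$, is an inner product on $\fu$. We write $|\cdot|$ for the associated Hermitian norm on $\fr_\C$.

\subsection{The K\"ahler structure}

Let $N$ be a terminal orbit. Conjugate the elliptic part of one of its elements into $\fk$, and put the nilpotent part in Cayley form inside the centralizer. We find that $N$ is the orbit of $\tau+\sigma_1+i\sigma_2$, where
\[\tau,\sigma_1\in\fk,\qquad\sigma_2,\sigma_3\in i\m,\qquad[\tau,\sigma_j]=0,\qquad[\sigma_1,\sigma_2]=\sigma_3\ \text{ and cyclically.}\]
Nahm's equations for $T=(T_1,T_2,T_3):[0,\infty)\to\fu^3$ are $\dot T_1+[T_2,T_3]=0$ and its cyclic permutations. They have the model solution
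\[T^0(t)=\Big(\tau+\frac{\sigma_1}{t+1},\ \frac{\sigma_2}{t+1},\ \frac{\sigma_3}{t+1}\Big).\]
Let $P_\tau\subset U_\C$ be the parabolic subgroup given by the non-negative eigenspaces of $\ad(i\tau)$, and let $\n$ be the sum of the positive ones. Let $\Orb$ be the orbit of the nilpotent element $\sigma_2+i\sigma_3$ under the centralizer of $\tau$ in $U_\C$.

\begin{thm}[Kronheimer \cite{Kr1,Kr2}, Biquard \cite{Bi1}, Kovalev \cite{Kov}]\label{thm:nahm}
The moduli space $\M$ of solutions asymptotic to a $U$-conjugate of $T^0$ is a hyperk\"ahler manifold for the $L^2$ metric. The group $U$ acts on it with momentum maps $T_j(0)$ for the forms $\omega_j$. Moreover:
\begin{enumerate}
\item The map $\nu=T_1(0)+iT_2(0)$ identifies $(\M,I_3,\omega_1+i\omega_2)$ with the $U_\C$-orbit of $\tau+\sigma_1+i\sigma_2$ and its holomorphic symplectic form.
\item $(\M,I_1)$ is equivariantly biholomorphic to $U_\C\times_{P_\tau}(\Orb+\n)$. The map $\beta=T_2(0)+iT_3(0)$ becomes $[g,v]\mapsto\Ad_gv$, and $T^0$ becomes $[e,\sigma_2+i\sigma_3]$.
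\end{enumerate}
\end{thm}

Part 2 describes a non-generic complex structure of $\M$, for which see \cite{Bi1} and the account in \cite[\S2.2]{Bie}. Let $p:\M\to U_\C/P_\tau\cong U\cdot\tau$ be the bundle projection. Then $(p,\beta)$ embeds $\M$ as a locally closed algebraic subvariety of $U\cdot\tau\times\fr_\C$.

The point $\tau$ is the maximum of $\langle\cdot,\tau\rangle$ on $U\cdot\tau$, and $\exp(-it\tau)$ contracts $\n$. Therefore $\Orb$ is a connected component of the fixed set of $\tau$ in $\M$, and
\begin{equation}\label{eq:basin}
p^{-1}(\tau)=\Orb+\n=\Big\{y\in\M\ \Big|\ \lim_{t\to+\infty}\exp(-it\tau)y\in\Orb\Big\}.
\end{equation}

Following \cite{Ve,Bi2,Bie}, consider the involution $\iota(T)=(\theta T_1,-\theta T_2,-\theta T_3)$. It preserves the equations, the $L^2$ metric and $I_1$, and it fixes $T^0$. In terms of $\nu$ it is the conjugation of $\fr_\C$ with respect to $\fr$. So $\nu$ identifies the component of $\M^\iota$ through $T^0$ with $N$. This makes $N$ a complex submanifold of $(\M,I_1)$. Its K\"ahler form is the orbit symplectic form, and its $K$-momentum map is $\J=T_1(0)$.

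The involution commutes with $\exp(it\tau)$ and preserves the component $\Orb$. By \eqref{eq:basin} it preserves $p^{-1}(\tau)$, and then $p\circ\iota=\theta\circ p$ by equivariance. Also $\beta\circ\iota=-\theta\circ\beta$, so $\iota$ is algebraic. The component of $(U\cdot\tau)^\theta$ through $\tau$ is $F=K\cdot\tau$. We conclude that
\[(p,\beta):N\longrightarrow A=F\times\m_\C\]
embeds $N$ as a smooth, connected, locally closed, $K_\C$-invariant subvariety of an ambient space.

\subsection{The slopes}

The metric of $N$ is not explicit, and it is incomplete when the orbit is not closed. The next two relations are all that we need to know about it.

\begin{lem}\label{lem:estimate}
On $N$ we have
\[|\J|^2=|\tau|^2+\tfrac12|\beta|^2\qquad\text{and}\qquad|\J-p|^2\le\tfrac12|\beta|^2 .\]
\end{lem}

\begin{proof}
Extend $\langle\cdot,\cdot\rangle$ bilinearly. The semisimple part of $\nu$ is conjugate to $\tau$, so $\langle\nu,\nu\rangle=|\tau|^2$, and $|T_1(0)|^2-|T_2(0)|^2=|\tau|^2$. Since $\beta$ is nilpotent, $\langle\beta,\beta\rangle=0$, and $|T_2(0)|=|T_3(0)|$. This proves the identity.

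For the inequality we may assume that $p(y)=\tau$. By \eqref{eq:basin}, the downward gradient line of $\langle T_1(0),\tau\rangle$ through $y$ converges to a point of $\Orb$. This function is constant on the connected fixed set $\Orb$, where it equals $\langle\tau+\sigma_1,\tau\rangle=|\tau|^2$. Hence $\langle\J(y),\tau\rangle\ge|\tau|^2$, and
\[|\J(y)-\tau|^2\le|\J(y)|^2-|\tau|^2=\tfrac12|\beta(y)|^2 .\qedhere\]
\end{proof}

\begin{prop}\label{prop:Ntame}
A terminal orbit is a tame $K$-manifold.
\end{prop}

\begin{proof}
It remains to compare slopes. Let $y(t)=\exp(it\eta)y$ and $\beta(t)=\beta(y(t))=e^{t\,\ad(i\eta)}\beta(y)$.

Suppose first that $\beta(t)$ is unbounded. Consider $f=\frac12|\J|^2=\frac12|\tau|^2+\frac14|\beta|^2$. The first expression shows that the gradient of $f$ at a point $x$ is the velocity of $\exp(it\J(x))x$. Differentiating the second expression in that direction gives
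\[|\nabla f|^2\le C\,|\J|\,|\beta|^2\]
for a constant $C$. Let $\kappa>0$ be the largest eigenvalue of $\ad(i\eta)$ occurring in $\beta(y)$. For large $t$,
\[\frac\kappa4|\beta(t)|^2\le\frac{d}{dt}f(y(t))\le|\nabla f|\,|\eta_N| .\]
Therefore
\[\frac{d}{dt}\J^\eta(y(t))=|\eta_N|^2\ge\frac{\kappa^2|\beta(t)|^2}{16\,C\,|\J(y(t))|}.\]
The right-hand side tends to infinity by Lemma \ref{lem:estimate}. So $w_N(y,\eta)=+\infty=w_A(y,\eta)$.

Suppose now that $\beta(t)$ is bounded. It converges to a nilpotent element $\beta_\infty\in\m_\C$ that commutes with $\eta$. The centralizer of $\eta$ in $\fr_\C$ is reductive and $\theta$-stable, so $\beta_\infty$ is zero or belongs to a normal $\mathfrak{sl}_2$-triple inside it \cite{KR}. Hence there are elements $h$ of the complexified centralizer of $\eta$ in $K$ that make $|h\beta_\infty|$ arbitrarily small. By Lemma \ref{lem:KN}.2 and the inequality of Lemma \ref{lem:estimate},
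\[|w_N(y,\eta)-w_F(p(y),\eta)|=|w_N(hy,\eta)-w_F(p(hy),\eta)|\le\frac{|\eta|\,|h\beta_\infty|}{\sqrt2}.\]
Thus $w_N(y,\eta)=w_F(p(y),\eta)=w_A(y,\eta)$.
\end{proof}

\section{Connectedness and convexity}
\label{sec:main}

We can now prove the main results, first for orbits and then for cotangent bundles.

\subsection{Coadjoint orbits}

\begin{thm}\label{thm:orbits}
Let $G$ be any Lie group and $M$ a connected homogeneous Hamiltonian $G$-manifold, for instance a coadjoint orbit of a connected group. Let a compact connected group $H$ act on $M$ through a homomorphism $H\to G$, with momentum map $\J_H:M\to\h^*$. Then:
\begin{enumerate}
\item All fibers of $\J_H$ are connected.
\item The intersection of $\J_H(M)$ with a Weyl chamber of $H$ is polyhedral, and in particular convex.
\item The image of every $H$-invariant open set is open in $\J_H(M)$.
\end{enumerate}
The same statements hold for $M\times E$, where $E$ is any tame $H$-manifold.
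\end{thm}

\begin{proof}
We may assume that $G$ is connected. Statements 1 and 2 pass from $M_\mu$ to its equivariant quotients, so for them we may take $M=M_\mu$. Choose a maximal compact subgroup $K$ containing the image of $H$. By Theorem \ref{thm:tube},
\[M\times E\cong\widetilde X\red L,\qquad\widetilde X=T^*K\times W\times\widetilde N\times E ,\]
where $H$ acts on $T^*K$ from the left and on $E$.

The manifold $\widetilde X$ is a connected $(H\times L)$-equivariant covering of $X=T^*K\times W\times N\times E$. Choose the Cartan involution of $\fr$ so that it fixes $\phi(L)$. Then $X$ is a tame $(H\times L)$-manifold, by Lemma \ref{lem:TK} and Proposition \ref{prop:Ntame}. If $\widetilde\J$ is the momentum map of $\widetilde X$, then
\[\J_H^{-1}(\lambda)=\widetilde\J^{-1}(\lambda,0)/L .\]
By Theorem \ref{thm:tame} this set is connected, and the $\lambda$ in a Weyl chamber for which it is non-empty form a slice of a polyhedral set. This proves 1 and 2.

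By \cite[Proposition 4.1 and Theorem 2.6]{Kn}, statement 3 holds as soon as the zero level of $M\times E\times Y$ is connected for every connected projective Hamiltonian $H$-manifold $Y$. This follows from 1, since $E\times Y$ is tame.
\end{proof}

\subsection{Cotangent-lifted actions}

Let $G$ act properly on a connected manifold $Q$. The momentum map of the lifted action is $\langle\J(q,p),\xi\rangle=\langle p,\xi_Q(q)\rangle$, so that $\J(T_q^*Q)=\g_q^\circ$. Every isotropy group contains a principal one, and every non-empty invariant open set $\mathcal U$ contains a principal orbit. It follows that
\begin{equation}\label{eq:image}
\J(T^*\mathcal U)=\J(T^*Q)=G\cdot\h_{\rm pr}^\circ ,
\end{equation}
where $\h_{\rm pr}$ is a principal isotropy algebra.

\begin{thm}\label{thm:cotangent}
Let any Lie group $G$ act properly on a connected manifold $Q$. Every level set of the momentum map $\J:T^*Q\to\g^*$ is connected.
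\end{thm}

\begin{proof}
The action of $G^0$ is proper and has the same momentum map, so assume that $G$ is connected. Let $\mu\in\J(T^*Q)$, and let $\mathcal U=G\times_H S$ be a tube. Since $T^*\mathcal U=\Ind_H^G(T^*S)$, formula \eqref{eq:ind} shows that $\J^{-1}(\mu)\cap T^*\mathcal U$ is a continuous image of
\[\mathcal C=\{(g,z)\in G\times T^*S\mid(g^{-1}\cdot\mu)|_\h=\J_{T^*S}(z)\}.\]
The map $(g,z)\mapsto(g^{-1}G_\mu^0,z)$ makes $\mathcal C$ a fiber bundle, with connected fiber $G_\mu^0$, over the zero level of the $H^0$-momentum map of $M_{-\mu}\times T^*S$. That level is connected by Theorem \ref{thm:orbits}. Hence $\J^{-1}(\mu)\cap T^*\mathcal U$ is connected.

If two tubes intersect, then \eqref{eq:image} shows that $\J^{-1}(\mu)$ has a point over their intersection. Since $Q$ is connected, any two tubes are joined by a finite chain of intersecting tubes. So $\J^{-1}(\mu)$ is connected.
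\end{proof}

\begin{cor}\label{cor:reduced}
For every $\mu\in\J(T^*Q)$, the set $Q_\mu=\{q\in Q\mid\mu\in\g_q^\circ\}$ of configurations compatible with $\mu$ is connected. The reduced space $\J^{-1}(\mu)/G_\mu$ is connected and has a unique open stratum, which is connected and dense.
\end{cor}

\begin{proof}
Both spaces are continuous images of $\J^{-1}(\mu)$. Each connected component of a singular reduced space contains a unique open stratum, connected and dense in it (\cite[\S5]{SL}, \cite[Chapter 8]{OR}).
\end{proof}

An additional compact symmetry acts on each reduced space, and its momentum map there is convex.

\begin{cor}\label{cor:extra}
Let $K$ be compact and connected, and let $G\times K$ act properly on a connected manifold $Q$. For every $\mu\in\g^*$, the restriction of $\J_K$ to $\J_G^{-1}(\mu)$ has connected fibers, and its image meets a Weyl chamber of $K$ in a polyhedral set.
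\end{cor}

\begin{proof}
The fibers are connected by Theorem \ref{thm:cotangent}. Assume that $G$ is connected, and let $H\subset G\times K$ be the identity component of a principal isotropy group. Let $K\times H$ act on $M_{-\mu}\times T^*K$, with $K$ acting on $T^*K$ from the left, and with $H$ acting on $M_{-\mu}$ and on $T^*K$ from the right through its two projections. The value $(\lambda,0)$ is attained exactly when $(g\cdot\mu,k\cdot\lambda)\in\h^\circ$ for some $g$ and $k$. By \eqref{eq:image}, this says that $(\mu,\lambda)$ is a value of $(\J_G,\J_K)$. Now apply Theorem \ref{thm:orbits} with $E=T^*K$.
\end{proof}

\section{Explicit examples}
\label{sec:examples}

\subsection{$SL(2,\R)$ and the Jacobi group}

Let $G=SL(2,\R)$ and $K=SO(2)$. For a hyperbolic $\mu$ the global tube is $M_\mu\cong T^*K$, and the image of $\J_K$ is $\R$. The other non-zero orbits are terminal. Up to sign, a sheet of a two-sheeted hyperboloid has image $[c,\infty)$, and a nilpotent half-cone has image $(0,\infty)$. So strict inequalities cannot be avoided in Theorem \ref{thm:orbits}.

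Now let $G$ be the semidirect product of $SL(2,\R)$ with the Heisenberg group, and let $\mu$ be non-zero on the center. Case 2 in the proof of Theorem \ref{thm:tube} gives $M_\mu\cong\R^2\times M_{\mu'}$, where $M_{\mu'}$ covers an orbit of $SL(2,\R)$. If that orbit is a half-cone with radial coordinate $r>0$, then up to sign $\J_K=\frac12|v|^2\pm r$, with $v\in\R^2$. Neither map is proper. Their images are $(0,\infty)$ and $\R$, and their fibers are connected.

\subsection{An affine group}

Let $G=GL^+(n,\R)\ltimes\R^{n\times m}$ act on the space $Q$ of pairs $(S,x)$, with $S$ a positive definite symmetric matrix and $x\in\R^{n\times m}$, by $(g,b)\cdot(S,x)=(gSg^T,gx+b)$. The action is transitive with compact isotropy, hence proper. The isotropy algebra of $(S,x)$ consists of the pairs $(\xi,-\xi x)$ with $\xi S$ skew-symmetric. For $\mu(\xi,b)=\tr(X\xi)+\tr(Cb)$ we obtain
\[Q_\mu=\{(S,x)\mid(X-xC)S\ \text{is symmetric}\}.\]
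A matrix $Y$ is diagonalizable over $\R$ exactly when $YS$ is symmetric for some positive definite $S$. Corollary \ref{cor:reduced} therefore says that, for all real matrices $X$ and $C$, \emph{the set of $x$ for which $X-xC$ is diagonalizable over $\R$ is connected}.

For $X=\mathrm{diag}(0,1)$ and $C=(1,0)$, this set consists of the two half-planes $x_1\neq-1$ and the single point $(-1,0)$ joining them. Connectedness thus depends on one non-generic value of $x$.

\subsection{The remaining hypotheses}

Properness cannot be dropped from Theorem \ref{thm:cotangent}. The action $t\cdot q=e^tq$ of $\R$ on $\R$ has momentum map $qp$, whose non-zero levels have two components. Compactness of $H$ cannot be dropped from Theorem \ref{thm:orbits}. The projection of a one-sheeted hyperboloid in $\mathfrak{sl}(2,\R)$ to the diagonal subalgebra has generic fibers that are hyperbolas with two branches.

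\begin{thebibliography}{99}\small
\bibitem{At} M. F. Atiyah, Convexity and commuting Hamiltonians, \emph{Bull. London Math. Soc.} 14 (1982), 1--15.
\bibitem{Bie} R. Bielawski, Lie groups, Nahm's equations and hyperk\"ahler manifolds, arXiv:math/0509515.
\bibitem{Bi1} O. Biquard, Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes, \emph{Math. Ann.} 304 (1996), 253--276.
\bibitem{Bi2} O. Biquard, Extended correspondence of Kostant-Sekiguchi-Vergne, preprint.
\bibitem{De} G. Deltour, On a generalization of a theorem of McDuff, \emph{J. Differential Geom.} 93 (2013), 379--400.
\bibitem{DHV} M. Duflo, G. Heckman and M. Vergne, Projection d'orbites, formule de Kirillov et formule de Blattner, \emph{M\'em. Soc. Math. France} 15 (1984), 65--128.
\bibitem{DET} C. Duval, J. Elhadad and G. M. Tuynman, Pukanszky's condition and symplectic induction, \emph{J. Differential Geom.} 36 (1992), 331--348.
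\bibitem{GS} V. Guillemin and S. Sternberg, Convexity properties of the moment mapping, \emph{Invent. Math.} 67 (1982), 491--513.
\bibitem{GHH} M. Gulbrandsen, L. Halle and K. Hulek, A relative Hilbert-Mumford criterion, \emph{Manuscripta Math.} 148 (2015), 283--301.
\bibitem{HH} P. Heinzner and A. Huckleberry, K\"ahlerian potentials and convexity properties of the moment map, \emph{Invent. Math.} 126 (1996), 65--84.
\bibitem{HL} P. Heinzner and F. Loose, Reduction of complex Hamiltonian $G$-spaces, \emph{Geom. Funct. Anal.} 4 (1994), 288--297.
\bibitem{HS} P. Heinzner and G. W. Schwarz, Cartan decomposition of the moment map, \emph{Math. Ann.} 337 (2007), 197--232.
\bibitem{HNP} J. Hilgert, K.-H. Neeb and W. Plank, Symplectic convexity theorems and coadjoint orbits, \emph{Compositio Math.} 94 (1994), 129--180.
\bibitem{IZ} P. Iglesias-Zemmour and F. Ziegler, Primary spaces, Mackey's obstruction, and the generalized barycentric decomposition, \emph{J. Symplectic Geom.} 13 (2015), 51--76.
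\bibitem{KKS} D. Kazhdan, B. Kostant and S. Sternberg, Hamiltonian group actions and dynamical systems of Calogero type, \emph{Comm. Pure Appl. Math.} 31 (1978), 481--507.
\bibitem{Ke} G. Kempf, Instability in invariant theory, \emph{Ann. of Math.} 108 (1978), 299--316.
\bibitem{Kir} F. Kirwan, Convexity properties of the moment mapping III, \emph{Invent. Math.} 77 (1984), 547--552.
\bibitem{Kn} F. Knop, Convexity of Hamiltonian manifolds, \emph{J. Lie Theory} 12 (2002), 571--582.
\bibitem{Kos} B. Kostant, On convexity, the Weyl group and the Iwasawa decomposition, \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 413--455.
\bibitem{KR} B. Kostant and S. Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.} 93 (1971), 753--809.
\bibitem{Kov} A. G. Kovalev, Nahm's equations and complex adjoint orbits, \emph{Quart. J. Math. Oxford} 47 (1996), 41--58.
\bibitem{Kr1} P. B. Kronheimer, A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group, \emph{J. London Math. Soc.} 42 (1990), 193--208.
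\bibitem{Kr2} P. B. Kronheimer, Instantons and the geometry of the nilpotent variety, \emph{J. Differential Geom.} 32 (1990), 473--490.
\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, Non-abelian convexity by symplectic cuts, \emph{Topology} 37 (1998), 245--259.
\bibitem{McD} D. McDuff, The symplectic structure of K\"ahler manifolds of nonpositive curvature, \emph{J. Differential Geom.} 28 (1988), 467--475.
\bibitem{Mo} G. D. Mostow, On covariant fiberings of Klein spaces, I and II, \emph{Amer. J. Math.} 77 (1955), 247--278, and 84 (1962), 466--474.
\bibitem{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.
\bibitem{OR} J.-P. Ortega and T. S. Ratiu, \emph{Momentum maps and Hamiltonian reduction}, Birkh\"auser, 2004.
\bibitem{Pa} R. S. Palais, On the existence of slices for actions of non-compact Lie groups, \emph{Ann. of Math.} 73 (1961), 295--323.
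\bibitem{RT} M. Rodr\'{\i}guez-Olmos and M. Teixid\'o-Rom\'an, The Hamiltonian tube of a cotangent-lifted action, \emph{J. Symplectic Geom.} 15 (2017), 803--852.
\bibitem{Sj} R. Sjamaar, Convexity properties of the moment mapping re-examined, \emph{Adv. Math.} 138 (1998), 46--91.
\bibitem{SL} R. Sjamaar and E. Lerman, Stratified symplectic spaces and reduction, \emph{Ann. of Math.} 134 (1991), 375--422.
\bibitem{Ve} M. Vergne, Instantons et correspondance de Kostant-Sekiguchi, \emph{C. R. Acad. Sci. Paris} 320 (1995), 901--906.
\bibitem{We} A. Weinstein, Poisson geometry of discrete series orbits, and momentum convexity for noncompact group actions, \emph{Lett. Math. Phys.} 56 (2001), 17--30.
\end{thebibliography}

\end{document}
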